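\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{{\cal L}}
\newcommand{\UU}{{\cal U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newtheorem{claim}{Claim}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf Autonomous multispecies systems with many-site interactions:
exact closure conditions and the uniqueness of the Ising chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
Stochastic lattice models with $q$ states per site and $N$-site
interactions are considered. The exact conditions for closure of the
equations of all correlation functions are found. For $N\geq 3$, contrary
to an earlier statement, closure of the density equations is not enough:
the first $N-1$ orders must be tested, and this number is sharp. It is then
asked which nearest-neighbor Gibbs states, with invertible bond matrices,
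can be stationary for a nontrivial model with closed density equations. In
two or more dimensions it is proved that there are none, for any $q$ and
$N$, with or without detailed balance. In one dimension with detailed
balance, the zero-field Ising chain of Glauber is proved to be the only
one. The Ising chain in a field and the Potts chains with $q\geq3$ are
excluded even without detailed balance.
\end{abstract}
\end{titlepage}

\section{Introduction}
The main obstacle to solving a stochastic many-particle model is that the
equation of each correlation function involves correlation functions of
higher order. Truncating this hierarchy is unreliable, especially in low
dimensions. Much attention has therefore been given to \textit{autonomous}
models, in which the equation of an $n$-point function contains only
functions of order at most $n$. One would like to know which models are
autonomous, and which stationary states they can describe.

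For two-site interactions and one species, Sch\"utz \cite{GS} found a
ten-parameter autonomous family. Several species were treated in
\cite{AFKS,MB,VK}, and the parameters were counted in \cite{VK}. Shariati,
Aghamohammadi, and Khorrami \cite{SAK} considered $N$-site interactions.
They required each block of $N$ sites to contribute linearly to the density
equations, and presented this as necessary and sufficient for closure at
all orders. It will be seen that for $N\geq3$ the condition is neither.
Recently, the product stationary states of conservative nearest-neighbor
processes with closed one- and two-point equations were classified in
\cite{FGHS}.

The standard autonomous model with an interacting Gibbs state is the
zero-field Ising chain of Glauber \cite{RG}. Its linear flip rule can be
used on the square lattice, but detailed balance is then lost
\cite{MO,HSTO}. Irreversible single-flip rates with an Ising stationary
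state were studied in \cite{HK,GB,CG}, and algebraic tests for the
stationarity of a given Markov law were developed in \cite{FM}. These works
leave open the possibility that larger blocks, simultaneous flips, or
irreversible rates give closed equations for other Gibbs states, such as
those of the planar Ising model, the Ising chain in a field, or the Potts
models. The number of adjustable rates grows like $q^{2N}$, so the
possibility is not obviously remote.

Both questions are treated in this paper. In section 2 the criterion of
\cite{SAK} is replaced by an exact one, and the autonomous chains are
counted for all $q$ and $N$. In section 3 it is proved that none of the
Gibbs states just listed admits closed density equations, whatever the size
of the block. This follows from a result for general nearest-neighbor
interactions with invertible bond matrices, which is complete in two or
more dimensions, and in one dimension under detailed balance.

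\section{Conditions for closed evolution equations}
Each site $i$ of a periodic hypercubic lattice is in a state
$\sigma_i\in\{0,1,\dots,p\}$, where $p=q-1\geq1$ and $0$ is the vacancy. A
\textit{block} is a translate of a fixed set of $N$ sites. The configuration
of a block jumps with rates which depend only on that configuration and are
the same for all blocks. The sides of the lattice are always taken large
compared with a block. If $R(\sigma\to\sigma')$ is the total rate, summed
over blocks, then
\begin{equation}
\frac{\rm d}{{\rm d}t}\langle F\rangle=\langle\LL F\rangle,\qquad
(\LL F)(\sigma)=\sum_{\sigma'}R(\sigma\to\sigma')\,[F(\sigma')-F(\sigma)].
\end{equation}

Let $n_i^a$ be the indicator of $\sigma_i=a$. A \textit{word} $\ba$ is a set
of $|\ba|$ sites, each carrying a label $a_i\in\{1,\dots,p\}$. The monomials
$n^\ba=\prod_{i\in\ba}n_i^{a_i}$ form a basis of the observables, so every
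observable has a well-defined degree. The equations of order $k$ are closed,
for all initial states, when $\deg\LL n^\ba\leq k$ for all $|\ba|=k$.

Define the jump moments
\begin{equation}\label{gamma}
\Gamma_\ba(\sigma):=\sum_{\sigma'}R(\sigma\to\sigma')
\prod_{i\in\ba}\left[n_i^{a_i}(\sigma')-n_i^{a_i}(\sigma)\right].
\end{equation}
Let $\gamma_\ba$ be the same quantity computed with the rates of a single
block. The condition of \cite{SAK} is that $\deg\gamma_\ba\leq1$ for
$|\ba|=1$. Testing closure through jump moments is an idea from the theory
of polynomial processes \cite{CKT,FL}. On a lattice it gives the following.

\begin{claim}\label{c1}
The equations of orders $1,\dots,k$ are closed if and only if
\begin{equation}\label{crit}
\deg\Gamma_\ba\leq|\ba|\qquad\hbox{for}\qquad 1\leq|\ba|\leq\min(k,N-1).
\end{equation}
In particular, closure of the first $N-1$ orders implies closure of all
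orders.
\end{claim}

To prove this, write each factor of $n^\ba(\sigma')$ as its old value plus
its increment, and expand:
\begin{equation}\label{taylor}
\LL n^\ba=\Gamma_\ba+\sum_{\emptyset\ne\ba'\subsetneq\ba}
\Gamma_{\ba'}\,n^{\ba\setminus\ba'}.
\end{equation}
If $\deg\Gamma_{\ba'}\leq|\ba'|$ for all shorter words, the sum has degree
at most $|\ba|$. By induction, closure of the orders $1,\dots,k$ is
equivalent to $\deg\Gamma_\ba\leq|\ba|$ for all $|\ba|\leq k$. Only blocks
containing all sites of $\ba$ contribute to (\ref{gamma}). So $\Gamma_\ba=0$
for $|\ba|>N$, and for $|\ba|=N$ it depends on at most $N$ sites. These
orders impose no condition, which proves the claim.

Next the conditions are counted. Put
\begin{equation}
C_{N,k}:=\sum_{m=1}^{k}\ \sum_{m'=m+1}^{N}\binom Nm\binom N{m'}p^{m+m'}.
\end{equation}

\begin{claim}\label{c2}
On a chain whose blocks are $N\geq2$ consecutive sites, closure of the
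orders $1,\dots,k$ imposes exactly $C_{N,k}-C_{N-1,k}$ independent linear
conditions on the $q^{2N}-q^N$ block rates, and these have strictly positive
solutions. For each $k$ with $2\leq k\leq N-1$, there are models which
satisfy the condition of \cite{SAK} and are closed at all orders below $k$,
but not at order $k$.
\end{claim}

Write $\gamma_\ba=\sum_\bb\kappa(\ba,\bb)\,n^\bb$, where $\ba\ne\emptyset$
and $\bb$ are words in the block. There are $(q^N-1)q^N$ coefficients
$\kappa$, as many as there are block rates, and by (\ref{taylor}) they
determine those rates. So they are linear coordinates on the space of rates.
The coefficient of $n^\bb$ in $\Gamma_\ba$ is the sum of $\kappa$ over all
translates of the pair $(\ba,\bb)$ which fit in the block. Hence
(\ref{crit}) gives one equation for each translation class of pairs with
$1\leq|\ba|\leq k$ and $|\bb|>|\ba|$. These equations involve disjoint sets
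of coordinates, so they are independent. Each class has exactly one member
which uses the last site of the block, so their number is
$C_{N,k}-C_{N-1,k}$.

If all block rates equal 1, the block generator is $q^N$ times the average
over the block, minus $q^N$ times the identity. It raises no degree, so this
model is autonomous and satisfies the condition of \cite{SAK}. Now change one
$\kappa(\ba,\bb)$, with $|\ba|=k$ and $|\bb|=N$, by a small amount. The
rates stay positive and the moments of lower order are unchanged, but
(\ref{crit}) fails at order $k$. This completes the proof.

\subsection{Two-site and three-site interactions}
For $N=2$ there are $2p^3$ conditions, in agreement with \cite{GS,VK}. For
$N=3$ the densities give $7p^3+3p^4$ conditions, and the two-point functions
give $3p^5$ more. With one species, the 56 rates thus obey $10+3$
conditions, leaving 43 parameters.

The difference from \cite{SAK} is easily seen with the spins $s_i=2n^1_i-1$.
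Suppose that in the block $(1,2,3)$ spin 1 flips at the rate $1+s_2$, and
spin 2 at the rate $1-s_3$. The condition of \cite{SAK} fails, although
after summing over blocks the spins are independent. This discrepancy
concerns only how the rates are shared among blocks.

The failure of sufficiency is more serious. Let spins 1 and 2 flip together
at the rate $1+s_3$, and let each of them flip alone at the rate $1-s_3$.
Each has the total flip rate 2 in the block, so the condition of \cite{SAK}
holds. However,
\begin{equation}
\LL s_i=-8s_i,\qquad
\LL(s_is_{i+1})=-12\,s_is_{i+1}+4\,s_is_{i+1}s_{i+2}.
\end{equation}

\section{Generalized Glauber models with a Gibbs stationary state}
From now on only the density equations are assumed to be closed, so the
results cover the autonomous models and also the class of \cite{SAK}. For a
function $f$ of one site, closure means
\begin{equation}\label{lin}
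\LL f(\sigma_v)=\sum_u(A_uf)(\sigma_{v+u}),
\end{equation}
with finitely many linear maps $A_u$. Let $\UU$ be the set of $u$ for which
some $A_uf$ is not constant. A model is called \textit{trivial} if all its
rates vanish.

A nearest-neighbor Gibbs state in $d$ dimensions has the weight
\begin{equation}\label{gibbs}
w(\sigma)=\prod_v\prod_{m=1}^dW_m(\sigma_v,\sigma_{v+e_m}).
\end{equation}
The \textit{bond matrices} $W_m$ have positive entries, include any external
field, and need not be symmetric. Stationarity of $w$ reads
\[
\sum_{\sigma'}\left[R(\sigma'\to\sigma)\frac{w(\sigma')}{w(\sigma)}
-R(\sigma\to\sigma')\right]=0.
\]
The left-hand side is the sum of the translates of one local function. It
vanishes exactly when the coefficients of that function add up to zero in
each translation class of monomials. So stationarity on one large periodic
lattice is equivalent to stationarity on all of them.

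\begin{claim}\label{c3}
Let the bond matrices be invertible. Suppose that (\ref{gibbs}) is
stationary for a nontrivial model, with any finite block, whose density
equations are closed. Then:
\begin{enumerate}
\item[(i)] The dimension is $d=1$.
\item[(ii)] If detailed balance holds, then $q=2$ and (\ref{gibbs}) is the
zero-field Ising chain.
\item[(iii)] Even without detailed balance, (\ref{gibbs}) is neither the
Ising chain in a nonzero field nor the zero-field Potts chain with $q\geq3$.
\end{enumerate}
\end{claim}

Conversely, the zero-field Ising chain with coupling $J$ has Glauber's flip
rate $1-\frac12\tanh(2J)\,s_i(s_{i-1}+s_{i+1})$, which satisfies detailed
balance and (\ref{crit}).

Invertibility holds for generic interactions, and for the Ising and Potts
models at every nonzero coupling and in every field. It cannot simply be
dropped: independent spins and uncoupled Glauber chains exist in any
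dimension, and have a bond matrix of rank one. Irreversible chains other than
those covered in section \ref{irr} are not classified here.

The proof occupies the rest of the paper.

\subsection{The dynamics as a commutator}
Consider a chain with a positive invertible transfer matrix $T$, whose Gibbs
weight is stationary. Identify a function of one site with a diagonal
matrix, and put $\alpha(X):=TXT^{-1}$. Define a linear map from local
observables to matrices by
\begin{equation}
\Phi\big[f_l(\sigma_l)f_{l+1}(\sigma_{l+1})\cdots f_r(\sigma_r)\big]
:=\alpha^l(f_l)\,\alpha^{l+1}(f_{l+1})\cdots\alpha^r(f_r).
\end{equation}
It has three properties. First, $\Phi(FG)=\Phi(F)\Phi(G)$ if $F$ lies to the
left of $G$. Second, on a ring of length $L$,
\begin{equation}
\sum_\sigma w(\sigma)F(\sigma)=\tr\big[\Phi(F)T^L\big].
\end{equation}
Third, every matrix is the image of an observable on any two given adjacent
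sites, because $n^aTn^b=T_{ab}|a\rangle\langle b|$ and $T_{ab}>0$.

Let $F$ lie far to the left of $G$, on a long ring. No block meets both, so
$\LL(FG)=(\LL F)G+F\LL G$. Stationarity gives
\begin{equation}
\tr\big\{[\Phi(\LL F)\Phi(G)+\Phi(F)\Phi(\LL G)]\,T^L\big\}=0.
\end{equation}
As $\Phi(G)$ is arbitrary, $\Phi(F)=0$ implies $\Phi(\LL F)=0$. Hence
$\delta[\Phi(F)]:=\Phi(\LL F)$ defines a linear map on all matrices. The same
product rule shows that $\delta(XY)=\delta(X)Y+X\delta(Y)$. Every derivation
of a full matrix algebra is a commutator, so for some matrix $K$,
\begin{equation}\label{der}
\Phi(\LL F)=[K,\Phi(F)].
\end{equation}
Translation invariance gives $\delta\alpha=\alpha\delta$. So $TKT^{-1}-K$ is
a scalar, and since it is traceless, $[K,T]=0$.

One consequence will be used repeatedly: \textit{if $\UU\subset\{0\}$, the
model is trivial}. Indeed, $\LL f(\sigma_0)$ is then a function of $\sigma_0$
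alone, and by (\ref{der}) its diagonal matrix equals $[K,f]$. A commutator
with a diagonal matrix has zero diagonal, so $\LL n^a_0=0$ for all $a$. But
when $\sigma_0=a$, $-\LL n^a_0$ is the total rate at which site 0 changes.

\subsection{Two or more dimensions}
The idea is that a symmetry acting linearly on the fields is incompatible
with their interaction, as in the Coleman--Mandula theorem \cite{CM}. The
outermost part of a spreading operator is followed, as in proofs of the
absence of local conserved quantities \cite{NS,I3}. That absence is not
assumed here; the planar zero-field Ising model does have such quantities.

Take first $d=2$, with points $u=(j,x)$. Regard the row $j$ as one site of a
chain. Rows are taken so long that nothing below winds around them. The
transfer matrix is
\begin{equation}
T=DU,\qquad U=\bigotimes_xW_1,\qquad
D=\operatorname{diag}\prod_xW_2(\sigma_x,\sigma_{x+1}).
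\end{equation}
Write $f_u:=\Phi[f(\sigma_u)]$. This is $\alpha^j$ applied to the diagonal
matrix $f$ at position $x$. Equations (\ref{lin}) and (\ref{der}) give
\begin{equation}\label{dlin}
\delta f_v=\sum_u(A_uf)_{v+u}.
\end{equation}

Conjugation by $U$ does not enlarge the support of an operator. Conjugation
by $D$ enlarges it by at most one position on each side, and the result is
diagonal at the new positions. So for $j\geq0$, $f_{(j,x)}$ is supported
within the distance $j$ of $x$, and is diagonal at the distance $j$. For
$j\geq1$, $f_{(-j,x)}$ is supported within the distance $j-1$. With
$u^\pm:=x\pm j$, the first statement implies
\begin{equation}\label{cone}
[f_u,g_v]=0\qquad\hbox{if}\qquad(u-v)^+(u-v)^-\geq0.
\end{equation}

It is shown next that operators just inside this light cone fail to commute,
however far apart they are. Put $y_i:=(-i,i)$ and $u_i:=(1-i,i)$. By
(\ref{cone}), operators at the points $y_i$ commute with each other.
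\textit{For every nonconstant $f$ and every $m\geq0$, there are states
$a_i\ne b_i$ such that}
\begin{equation}\label{string}
P f_{u_0}P'\ne0,\qquad P:=\prod_{i=0}^mn^{a_i}_{y_i},\quad
P':=\prod_{i=0}^mn^{b_i}_{y_i}.
\end{equation}

The matrix $\tilde f=W_1fW_1^{-1}$ is not diagonal. Otherwise
$W_1f=\tilde fW_1$ and the positivity of $W_1$ would give
$f(b)=\tilde f_{aa}$ for all $a,b$. Choose $a\ne b$ with $\tilde f_{ab}\ne0$,
and take these as $a_0,b_0$. Then
\begin{equation}
n^a_{y_0}f_{u_0}n^b_{y_0}=\tilde f_{ab}\;\lambda\otimes|a\rangle\langle b|
\otimes\rho,
\end{equation}
where the factors act at the positions $-1,0,1$, and $\lambda,\rho$ are
diagonal:
\[
\lambda(c)=\frac{W_2(c,a)}{W_2(c,b)},\qquad
\rho(c)=\frac{W_2(a,c)}{W_2(b,c)}.
\]
This proves (\ref{string}) for $m=0$. As $W_2$ is invertible, $\rho$ is not
constant. The factor $\rho$ at position 1 is the operator $\rho_{u_1}$, and
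the operators at $y_i$ with $i\geq1$ act only on the positions
$1,\dots,2i-1$. So $Pf_{u_0}P'$ is the tensor product of a nonzero operator
on the positions $-1,0$ with
\[
\Big(\prod_{i=1}^mn^{a_i}_{y_i}\Big)\,\rho_{u_1}\,
\Big(\prod_{i=1}^mn^{b_i}_{y_i}\Big).
\]
Up to the translation by $y_1$, which is an automorphism, this is an
expression of the form (\ref{string}) with $m-1$ in place of $m$. Induction
proves (\ref{string}).

Now suppose that $M:=\max_{u\in\UU}u^+\geq1$. Choose $f$ such that $A_uf$ is
nonconstant for some $u$ with $u^+=M$, and let $u_*$ be the one among these
$u$ with the smallest $x$. Translate all the points $u_i,y_i$ so that
$u_0=u_*$. Then $y_i^+=M-1\geq0$, and $y_i^-$ increases with $i$. Choose
$y=y_k$ and $z=y_m$, with $0\leq k\leq m$, such that
\begin{equation}\label{far}
y^-\geq|u^-|,\qquad z^--y^-\geq|u^-|\qquad\hbox{for all }u\in\UU.
\end{equation}
Take $P,P'$ from (\ref{string}), applied to $A_{u_*}f$. Take one-site
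functions $g,h$ with $g(a_k)\ne g(b_k)$ and $h(a_m)\ne h(b_m)$.

Let $f_0$ be the operator at the origin. By (\ref{cone}), $f_0$, $g_y$, and
$h_z$ commute. Applying $\delta$ to $[f_0,g_y]=0$ and commuting with $h_z$
gives
\begin{equation}\label{double}
\big[[\delta f_0,g_y],h_z\big]=-\big[[f_0,\delta g_y],h_z\big].
\end{equation}
By (\ref{cone}) and (\ref{far}), the term $(A_ug)_{y+u}$ of $\delta g_y$
commutes with $f_0$ if $u^+\geq0$, and with $h_z$ if $u^+\leq0$. In both
cases it contributes nothing, so the right-hand side of (\ref{double})
vanishes. Multiplying by $P$ on the left and $P'$ on the right,
\begin{equation}
[g(b_k)-g(a_k)]\,[h(b_m)-h(a_m)]\;P\,(\delta f_0)\,P'=0.
\end{equation}
Insert (\ref{dlin}). Constants and the terms with $u^+\leq M-1$ commute with
$n^{a_k}_{y_k}$, and drop out because $a_k\ne b_k$. The terms with $u=u_i$,
$i\geq1$, commute with $n^{a_0}_{y_0}$, and drop out because $a_0\ne b_0$.
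What remains is $P(A_{u_*}f)_{u_*}P'=0$, contradicting (\ref{string}).

So $x+j\leq0$ on $\UU$. Reflecting an axis only transposes a bond matrix, so
the same argument gives $\pm x\pm j\leq0$ for all four choices of signs.
Hence $\UU\subset\{0\}$, and the model is trivial.

For $d>2$, fix the sides of the lattice in the directions $3,\dots,d$, and
regard all sites with the same first two coordinates as one composite site.
The new bond matrices are tensor powers of $W_1$ and $W_2$, the first
multiplied by a positive diagonal matrix containing the remaining bonds. They
are positive and invertible. Equation (\ref{lin}) holds for those functions
of a composite site which are sums of functions of its original sites. The
argument above applied (\ref{lin}) only to $f$ and $g$, and required of $g$
and $h$ only that they distinguish two given states. All three can be taken
to be such sums. This proves part (i).

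\subsection{Chains with detailed balance}
Let $d=1$ and $W=W_1$. A rescaling and a positive diagonal similarity
transformation do not change the Gibbs state. By the Perron--Frobenius
theorem one may thus assume that the rows of $W$ sum to 1. Let $\pi=\pi W$ be
its stationary distribution.

Let $E$ be the $(q-1)$-dimensional space of one-site functions modulo
constants, on which $W$ and the $A_j$ act. The model is nontrivial, so after
a reflection if necessary, $m:=\max\UU\geq1$. Put $A:=A_m$, a nonzero map on
$E$.

\subsubsection{An intertwining relation}
Let $\nu$ be any real row vector with sum 1. Define
$\langle\cdot\rangle_\nu$ on local observables by giving
$(\sigma_l,\dots,\sigma_r)$ the weight
\[
(\nu W^{l+1})_{\sigma_l}\prod_{j=l}^{r-1}W_{\sigma_j\sigma_{j+1}}.
\]
A transition in the interior of the interval changes this weight by the same
factor as it changes $w$. Taking the interval large, detailed balance gives
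\begin{equation}\label{db}
\langle F\,\LL G\rangle_\nu=\langle G\,\LL F\rangle_\nu.
\end{equation}

For $f\in E$ put $\xi_j(f):=f(\sigma_j)-(Wf)(\sigma_{j-1})$. Let $\Sigma_a$
be the covariance form of the probability distribution given by row $a$ of
$W$. It is positive definite on $E$. Put $\Sigma_\nu:=\sum_a\nu_a\Sigma_a$.
Since $\xi_j(f)$ has mean zero given all sites to the left of $j$,
\begin{equation}\label{orth}
\langle\xi_j(g)\,\xi_k(f)\rangle_\nu=\delta_{jk}\,\Sigma_{\nu W^j}(g,f).
\end{equation}

Working from right to left, any observable of degree at most one on $[l,r]$
can be written as $\sum_{j=l+1}^r\xi_j(g_j)+g(\sigma_l)$. If its average
vanishes for all $\nu$, then $g=0$. By (\ref{db}) with $F=1$, this applies to
$\LL\xi_0(f)$. So there are linear maps $B_j$ on $E$ with
\begin{equation}\label{B}
\LL\xi_0(f)=\sum_{j\leq m}\xi_j(B_jf),\qquad B_m=A.
\end{equation}
Taking $F=\xi_j(g)$ and $G=\xi_0(f)$ in (\ref{db}), and using (\ref{orth}),
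\begin{equation}\label{sym}
\Sigma_{\nu W^j}(g,B_jf)=\Sigma_\nu(f,B_{-j}g).
\end{equation}
Use $\Sigma_\pi$ as the scalar product on $E$, and define self-adjoint maps
$X(\nu)$ by $\Sigma_\nu(g,f)=\Sigma_\pi(g,X(\nu)f)$. For $\nu=\pi$,
(\ref{sym}) says that $B_{-j}$ is the adjoint of $B_j$. For general $\nu$ it
then says
\begin{equation}\label{inter}
X(\nu W^j)\,B_j=B_j\,X(\nu).
\end{equation}
As $W$ is invertible, the range of each $B_j$ is invariant under all
$X(\nu)$.

\subsubsection{The case of invertible $A$}
By (\ref{inter}), $X(\nu)$ has the same eigenvalues as $X(\nu W^{mk})$ for
every $k$. The latter tends to $X(\pi)=1$ as $k\to\infty$. Being
self-adjoint, $X(\nu)$ equals 1. So $\Sigma_a$ does not depend on $a$, and in
particular neither does
\begin{equation}
\Sigma_a(n^b,n^c)=-W_{ab}W_{ac}\qquad(b\ne c).
\end{equation}
If $q\geq3$, these products determine the row, since
$W_{ab}^2=(W_{ab}W_{ac})(W_{ab}W_{ae})/(W_{ac}W_{ae})$ for distinct $b,c,e$.
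All rows are then equal, contradicting invertibility. So $q=2$, and
$W_{00}(1-W_{00})=W_{11}(1-W_{11})$. The solution $W_{00}=1-W_{11}$ again
makes the rows equal. Hence $W_{00}=W_{11}$, which is the zero-field Ising
chain.

\subsubsection{The case of singular $A$}
The range $V$ of $A$ is now a nonzero proper subspace of $E$, invariant under
all $X(\nu)$. It is shown first that this forces $W$ to be a Cauchy matrix.

The orthogonal projector onto $V$ commutes with all $X(\nu)$, so it is
symmetric for every $\Sigma_a$. Its transpose $Q$ is a nonscalar map on the
dual of $E$, the space of vectors with sum zero. The map $Q$ is symmetric for
the inverse of each form $\Sigma_a$, which is $\sum_bv_bv'_b/W_{ab}$. Extend
$Q$ to a $q\times q$ matrix, let $d_b\in\mathbb R^q$ be the vector with
components $1/W_{ab}$, and put
\[
\Omega_{bc}:=Q_{bc}\,d_b-Q_{cb}\,d_c.
\]
The symmetry says that $\sum_{b,c}v_b\Omega_{bc}v'_c=0$ whenever $v,v'$ have
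sum zero. Taking differences of unit vectors gives
$\Omega_{bc}=\Omega_{b0}-\Omega_{c0}$, that is,
\begin{equation}
\Omega_{b0}-Q_{bc}\,d_b=\Omega_{c0}-Q_{cb}\,d_c.
\end{equation}
So the lines $\Omega_{b0}+\mathbb R\,d_b$ meet in pairs. No two are parallel,
because no two columns of $W$ are proportional. Such lines either pass
through one point or lie in one plane. In the first case $Q_{bc}$ is
independent of $c\ne b$, so $Q$ acts on vectors of sum zero as a diagonal
matrix. A diagonal matrix preserving these vectors is scalar, which is
excluded. So the $d_b$ span a plane.

Since the $d_b$ are positive, they are nonnegative combinations of two of
them, $d'$ and $d''$. For small $\epsilon>0$, the vector $d'-\epsilon d''$ is
positive, and in the basis $(d'-\epsilon d'',d'')$ every $d_b$ has a positive
second coordinate. Writing these two basis vectors as $1/r_a$ and $x_a/r_a$,
one obtains
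\begin{equation}\label{cauchy}
W_{ab}=\frac{r_ac_b}{x_a-y_b},\qquad r_a,c_b>0,\qquad\min_ax_a>\max_by_b.
\end{equation}
By invertibility the $x_a$ are distinct, and so are the $y_b$.

The function $\sum_bc_b/(\zeta-y_b)$ has $q-1$ zeros $\zeta$, one between
each two consecutive $y$'s. Put $f_\zeta(b):=1/(\zeta-y_b)$. For these zeros,
partial fractions and $\sum_bW_{ab}=1$ give
\begin{align}
(Wf_\zeta)(a)&=\frac1{\zeta-x_a},\label{Wf}\\
W_{ab}\,[f_\zeta(b)-(Wf_\zeta)(a)]&=\frac{r_a}{x_a-\zeta}\;
\frac{c_b}{\zeta-y_b}.
\end{align}
Thus $\Sigma_a(\cdot,f_\zeta)$ depends on $a$ only through the positive
factor $r_a/(x_a-\zeta)$. So $f_\zeta$ is a common eigenvector of the
$X(\nu)$. For different zeros these factors are not proportional as functions
of $a$, so the joint eigenvalues are different. The $q-1$ vectors $f_\zeta$
therefore form a basis of $E$, and every invariant subspace is spanned by
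some of them. In particular, $V$ is spanned by at most $q-2$ functions
$f_\zeta$, all with $\zeta<\max_by_b$.

Now read the chain from right to left. Its normalized bond matrix is
$\bar W_{ba}=\pi_aW_{ab}/\pi_b$, which has the form (\ref{cauchy}) with
$(x,y)$ replaced by $(-y,-x)$. With
$\bar\xi_j(f):=f(\sigma_j)-(\bar Wf)(\sigma_{j+1})$, the expansion
corresponding to (\ref{B}) is
\[
\LL\bar\xi_0(f)=\sum_{j\leq m}\bar\xi_j(\bar B_jf).
\]
Comparing the dependence on $\sigma_{m+1}$ gives $A\bar W=\bar W\bar B_m$. So
$V$ is the image under $\bar W$ of the range of $\bar B_m$. By (\ref{inter})
for the reversed chain, that range is a nonzero invariant subspace, and so
contains one of the common eigenvectors of that chain. By (\ref{Wf}) for
$\bar W$, the image of this eigenvector is $-f_{\zeta'}$, with $\zeta'$
between two of the $x$'s. In particular $\zeta'>\max_by_b$.

Since $f_{\zeta'}\in V$, the constant function and at most $q-1$ functions
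$1/(\zeta-y)$, with distinct $\zeta$, are linearly dependent on the $q$
points $y_b$. Clearing denominators gives a nonzero polynomial of degree at
most $q-1$ with $q$ roots. This is impossible, so $A$ cannot be singular, and
part (ii) is proved.

\subsection{Chains without detailed balance}\label{irr}
Let $W$ be symmetric and invertible, with spectral projectors $P_\lambda$,
and put $\Pi(X):=\sum_\lambda P_\lambda XP_\lambda$. It will be shown that
the model is trivial whenever
\begin{enumerate}
\item[(a)] $\Pi(f)\ne0$ for every nonzero diagonal $f$, and
\item[(b)] $W_{aa}W_{bb}\ne W_{ab}^2$ for all $a\ne b$.
\end{enumerate}

Both chains in part (iii) obviously satisfy (b). For the Ising chain with
eigenvectors $(\cos\varphi,\sin\varphi)$ and $(-\sin\varphi,\cos\varphi)$,
(a) means $\cos^2\varphi\ne\sin^2\varphi$, which holds in a nonzero field.
For the Potts chain, the vectors of sum zero form one eigenspace. So
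$\Pi(f)=0$ implies $\sum_af(a)v_av'_a=0$ for all such $v,v'$. For distinct
$a,b,c$, the choice $v=|a\rangle-|b\rangle$, $v'=|a\rangle-|c\rangle$ gives
$f(a)=0$, so (a) holds for $q\geq3$.

Put $\hat A:=\sum_jA_j$. Equation (\ref{der}) with $T=W$ reads
$[K,f]=\sum_j\alpha^j(A_jf)$. As $\Pi\alpha=\Pi$ and $K$ commutes with each
$P_\lambda$,
\begin{equation}
\Pi(\hat Af)=[K,\Pi(f)],\qquad\hbox{so that}\qquad
\tr\big[\Pi(f)\,\Pi(\hat Af)\big]=0.
\end{equation}
By (a), $\tr[\Pi(f)\Pi(g)]$ is a scalar product on real diagonal matrices.
The map $\hat A$ is antisymmetric for it, so it is diagonalizable with
imaginary eigenvalues. These are also eigenvalues of $\LL$ on the ring,
because
\[
\LL\sum_jf(\sigma_j)=\sum_j(\hat Af)(\sigma_j).
\]
By Gershgorin's theorem, the only imaginary eigenvalue of a finite Markov
generator is zero. So $\hat A=0$, and $\LL F=0$ for $F=\sum_jn_j^a$. In the
Gibbs state,
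\begin{equation}
0=\langle\LL(F^2)\rangle=\Big\langle\sum_{\sigma'}R(\sigma\to\sigma')
[F(\sigma')-F(\sigma)]^2\Big\rangle.
\end{equation}
Hence every transition conserves the number of sites in each state.

The dynamics can then be restricted to configurations containing only two
given states $a,b$, written as $s=\pm1$. On these,
$\LL s_0=\sum_jt_js_j$, with no constant term since $\hat A=0$. By
conservation, the restricted weight remains stationary after multiplication
by $\exp(h\sum_js_j)$, for any $h$. Its symmetric $2\times2$ transfer matrix
is invertible by (b). Let $\theta$ be the ratio of its eigenvalues, which
takes infinitely many values as $h$ varies.

Apply (\ref{der}) to this chain. In the eigenbasis of its transfer matrix,
$K$ is diagonal and the off-diagonal entries of $s$ are nonzero. The two
off-diagonal entries of (\ref{der}) give
\begin{equation}
\sum_jt_j\theta^j=K_{11}-K_{22}=-\sum_jt_j\theta^{-j}.
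\end{equation}
So $t_{-j}=-t_j$, and by translation invariance
$\langle s_0\LL s_0\rangle=\sum_jt_j\langle s_0s_j\rangle=0$. But
$s_0\LL s_0$ is $-2$ times the rate at which site 0 changes. Thus every
configuration containing only $a$ and $b$ is frozen. The right-hand side of
(\ref{lin}) vanishes on all of them, which gives $(A_jf)(a)=(A_jf)(b)$ for
all $j$ and $f$. As $a$ and $b$ are arbitrary, $\UU$ is empty and the model
is trivial. This proves part (iii), and completes the proof of Claim
\ref{c3}.

\newpage
\end{document}
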